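\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\bf e}}
\newcommand{\p}{{\bf p}}
\newcommand{\kk}{{\bf k}}
\newcommand{\tb}{{\bf t}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\scal}[2]{\langle #1 \mid #2 \rangle}
\newtheorem{prop}{Proposition}
\newenvironment{Proof}{\par\vspace{2ex}\par\noindent\small{\it Proof:}}{\hfill$\Box$\vspace{2ex}\par}

\begin{document}

\title{\bf Geometry and continuum limit of discrete nets associated with Spin-valued spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We characterize geometrically the four families of circular nets which Cie\'sli\'nski obtained from Spin-valued spectral problems by the Sym-Tafel formula. Three of them are described, under an explicit non-degeneracy assumption, by one determinant equation per elementary cube and a sign rule. For discrete Guichard nets this is a M\"obius invariant relation of Ptolemy type. Discrete Lobachevsky spaces are described by a discrete Gauss equation. We also prove that every real analytic net of the corresponding smooth classes, in any dimension, is locally a limit of these discrete nets, together with all derivatives.
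\end{abstract}

Several classical families of orthogonal nets are singled out by a quadratic constraint on their Lam\'e coefficients,
\be \label{lame}
\eta_1 H_1^2 + \ldots + \eta_n H_n^2 = c \ , \qquad \eta_j = \pm 1 \ , \quad c = {\rm const} \ .
\ee
This is the case for isothermic surfaces, for Guichard nets (closely related to conformally flat hypersurfaces \cite{HJ}), and for Lobachevsky $n$-spaces in $\R^{2n-1}$ \cite{Moore,TT}. Orthogonal nets are discretized by circular nets \cite{BS,CDS}, and it is natural to ask what becomes of \rf{lame} on the lattice.

Cie\'sli\'nski \cite{Ci} introduced discrete spectral problems for these families and proved that the projections of the Sym-Tafel formula are circular nets. He left open the question which circular nets arise in this way, the answer being known only for isothermic surfaces \cite{BP}. The continuum limit was justified only by algebraic analogy.

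The closest results concern surfaces. Schief's discrete O surfaces \cite{Sch}, and the discrete $\Omega$-surfaces and Guichard surfaces of \cite{BCHPR}, are described by auxiliary parallel nets. (Guichard surfaces are also called Guichard nets in \cite{BCHPR}; they differ from the three-dimensional nets considered here.) Circular surfaces of constant negative curvature were characterized by a Lax pair in \cite{HS}. As for convergence, B\"ucking and Matthes \cite{BM} approximated analytic isothermic surfaces in $\R^3$ by discrete ones. Arbitrary orthogonal systems are limits of circular nets \cite{BMS}, but that construction does not take the constraint \rf{lame} into account.

In this paper we settle both questions for the four families of \cite{Ci}. Proposition~\ref{main} recognizes the first three families from the net itself, with no auxiliary nets, and Proposition~\ref{lob} treats the fourth. Proposition~\ref{limit} is the approximation theorem.

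Let $V=\R^q$ be Euclidean, with an orthonormal basis $\e_1,\ldots,\e_q$, and let $W$ be a real vector space with a non-degenerate quadratic form of any signature. We work in the Clifford algebra $Cl(V\oplus W)$, where $V\perp W$ and $vw+wv=2\scal{v}{w}$. We denote by $\Gamma(V)$ the group generated by the non-zero vectors of $V$, by $\Gamma_0(V)$ its even part, and by $\beta$ the reversion.

Nets are defined on a box $\Lambda\subset\Z^n$ (finite or not) which contains $0$ and at least one elementary $n$-cube, $2\leq n\leq q$. We write $T_j$ for the shifts and $D_j=T_j-1$. The linear spectral problem of \cite{Ci} is
\be \label{lin}
T_j\Psi=\e_j(B_j+\lambda A_j)\Psi \ , \qquad \Psi|_{m=0}=1 \qquad (j=1,\ldots,n) \ ,
\ee
where $B_j(m)\in V$ and $A_j(m)\in W$ are invertible. The associated nets are
\be \label{sym}
F=\Psi^{-1}\Psi,_\lambda|_{\lambda=0}\in V\wedge W \ , \qquad f=P(F)\in V \ .
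\ee
Here $P(w)=\scal{\p}{w}$ for a fixed non-zero $\p\in W$, and $P(vw)=P(w)v$. We put $c=\p^2$. By Witt's theorem the resulting class of nets $f$ depends only on $W$ and $c$.

The first step is to remove the frame $\Psi_0:=\Psi|_{\lambda=0}$. This leads to a skew parallelogram net in the sense of \cite{HSS}, where the same gauge is used for general algebras.

\begin{prop} \label{gauge}
A map $F:\Lambda\to V\wedge W$, $F(0)=0$, is given by \rf{lin}, \rf{sym} if and only if each $X_j:=D_jF$ is a product $v_jw_j$ of invertible vectors $v_j\in V$, $w_j\in W$, and
\be \label{mult}
(T_kX_j)X_k=(T_jX_k)X_j \ .
\ee
In this case $X_j=\Psi_0^{-1}B_j^{-1}\Psi_0A_j$, and so $v_j^2w_j^2=A_j^2/B_j^2$.
\end{prop}

\begin{Proof}
Given \rf{lin}, we have $\Psi_0\in\Gamma_0(V)$, which commutes with $W$. The function $\Phi=\Psi_0^{-1}\Psi$ satisfies $T_j\Phi=(1+\lambda X_j)\Phi$ with $X_j=\Psi_0^{-1}B_j^{-1}\Psi_0A_j$, and $F=\Phi,_\lambda|_{\lambda=0}$. Hence $D_jF=X_j$, and \rf{mult} is the $\lambda^2$ term of the compatibility condition.

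Conversely, \rf{mult} and $X_j=D_jF$ make the system for $\Phi$ compatible. Equation \rf{mult} is an equality of non-zero decomposable tensors in $Cl_0(V)\otimes Cl_0(W)$, where $Cl_0$ is the even subalgebra. Therefore $(T_kv_j)v_k$ is a real multiple of $(T_jv_k)v_j$. It follows that there is $\Theta:\Lambda\to\Gamma(V)$ such that $\Theta(0)=1$ and $T_j\Theta$ is a real multiple of $v_j\Theta$. The function $\Psi_0=\e_1^{m^1}\cdots\e_n^{m^n}\Theta^{-1}\in\Gamma_0(V)$ satisfies $T_j\Psi_0=r_j\e_j\Psi_0v_j^{-1}$ with real $r_j\neq0$. Then $\Psi=\Psi_0\Phi$ solves \rf{lin} with $B_j=r_j\Psi_0v_j^{-1}\Psi_0^{-1}$ and $A_j=r_jw_j$.
\end{Proof}

By a {\bf corner} we mean a vertex $m$ together with $n$ edges at $m$, one of each direction, pointing forward or backward. It lies in exactly one elementary $n$-cube. At a given corner we write $f=f(m)$, we denote by $f_j$ the other end of the $j$-th edge and by $f_{jk}$ the fourth vertex of the quadrilateral, and we put $d_j=f_j-f$. A net is {\bf regular} if $d_1,\ldots,d_n$ are linearly independent at every corner. A regular net is circular if and only if all cross ratios
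\[
Q_{jk}=d_j\,(f_{jk}-f_j)^{-1}(f_{jk}-f_k)\,d_k^{-1}
\]
are real \cite{Ci-cross}. In this case $Q_{jk}\neq0,1$ and $Q_{kj}=Q_{jk}^{-1}$. The proportionality found in the above proof shows that a regular net $P(F)$ is circular, which is the result of \cite{Ci}.

If $P(F)$ is regular, each edge of $F$ factors uniquely as $F_j-F=d_jw_j$ with $P(w_j)=1$. The vector $w_j$ does not depend on the orientation of the edge. Given numbers $\alpha_j$ on the edges of a corner, we define
\be \label{ell}
\mu_{jk}=\frac{\alpha_j-Q_{jk}\alpha_k}{1-Q_{jk}} \ , \qquad
\ell_{jk}=(d_j^{-1}-d_k^{-1})^2\mu_{jk}=\frac{|f_j-f_k|^2}{|d_j|^2|d_k|^2}\,\mu_{jk} \ .
\ee
Both are symmetric in $j,k$. The next proposition shows that on a circular quadrilateral \rf{mult} is a single scalar equation.

\begin{prop} \label{quad}
Let $f,f_1,f_{12},f_2$ be distinct points of a circle, $d_1'=f_{12}-f_2$ and $d_2'=f_{12}-f_1$. Let $X_j=d_jw_j$ and $X_j'=d_j'w_j'$, where $P(w_j)=1$, and put $\alpha_j=d_j^2w_j^2$. For given $w_1,w_2$ there is exactly one pair $w_1',w_2'$ such that $X_1+X_2'=X_2+X_1'$, and $P(w_j')=1$. For the resulting closed quadrilateral $F,F_1,F_{12},F_2$ the following conditions are equivalent:
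\begin{itemize}
\item[{\rm (i)}] $X_1'X_2=X_2'X_1$,
\item[{\rm (ii)}] $(w_1-w_2)^2=\ell_{12}$,
\item[{\rm (iii)}] $\omega:=[F_{12}-F,F_2-F_1]=0$.
\end{itemize}
They imply $(d_j')^2(w_j')^2=\alpha_j$. In any case $\omega$ is a multiple of $d_1\wedge d_2$.
\end{prop}

\begin{Proof}
Put $y_j=d_j^{-1}$, $y=(f_{12}-f)^{-1}$, $L=(y_1-y_2)^2$ and $Q=Q_{12}$. Substituting $d_2'=y^{-1}(y_1-y)y_1^{-1}$ and $d_1'=y^{-1}(y_2-y)y_2^{-1}$ we get $Q=(y_1-y)^{-1}(y_2-y)$. This means
\[
y=sy_1+ty_2 \ , \qquad t=\frac1{1-Q} \ , \quad s=1-t \ , \qquad \mu_{12}=t\alpha_1+s\alpha_2 \ .
\]
Thus $f_{12}-f=ad_1+bd_2$ with $a=sy_1^2/y^2$ and $b=ty_2^2/y^2$. Since $y^2=sy_1^2+ty_2^2-stL$, we have $a+b-1=stL/y^2\neq0$. The coefficients of $d_1$ and $d_2$ in the closing condition read
\[
w_1=w_2'+a(w_1'-w_2') \ , \qquad w_2=w_1'-b(w_1'-w_2') \ .
\]
With $u=w_1-w_2$, their unique solution is
\be \label{prop}
w_2'=w_1-\frac{y_1^2}{tL}\,u \ , \qquad w_1'=w_2+\frac{y_2^2}{sL}\,u \ .
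\ee
The definition of $Q=-s/t$ gives $d_1'd_2=-\frac{sy_1^2}{ty_2^2}\,d_2'd_1$. Using \rf{prop} and $w_j^2=\alpha_jy_j^2$, we compute
\[
X_1'X_2-X_2'X_1=d_2'd_1\Big(w_2'w_1+\frac{sy_1^2}{ty_2^2}\,w_1'w_2\Big)=\kappa\,d_2'd_1 \ , \qquad
\kappa=\frac{y_1^2}{tL}\,(\ell_{12}-u^2) \ .
\]
Subtracting the reversion of this identity, we obtain
\[
\omega=[X_1',X_2]-[X_2',X_1]=2\kappa\,d_2'\wedge d_1 \ .
\]
Hence each of (i), (ii), (iii) means $\kappa=0$.

Finally (compare \cite{HSS}), (i) and the closing condition give $X_1'\Delta=\Delta X_1$, where $\Delta=X_2-X_1\neq0$. Therefore the scalars $(X_1')^2$ and $X_1^2=-\alpha_1$ are equal. The same holds for the index 2.
\end{Proof}

Condition (iii) does not depend on the vertex from which we start, so (ii) holds at all four vertices or at none. Let $\mathcal A(f)=\frac12(f_{12}-f)\wedge(f_2-f_1)$ be the oriented area, and let $F=\sum_i f^i\kk_i$ in an orthonormal basis $\kk_i$ of $W$. Since $\omega$ lies in $V\wedge V$, we have
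\be \label{area}
\omega=-4\sum_i \kk_i^2\,\mathcal A(f^i) \ .
\ee
Thus for any $W$ the coordinate surfaces of $F$ are O surfaces in the sense of \cite{Sch,BCHPR}.

We point out that $F$ itself is circular, as stated in \cite{Ci}, only in the sense that the cross ratio of its bivector edges is real. If $w_1,w_2$ are independent, the only decomposable tensors in the span of $X_1,X_2$ are multiples of $X_1$ or of $X_2$. The quadrilateral of $F$ is then not planar, unless it is a parallelogram.

We now eliminate $F$ in the case $\dim W=n$, which covers all linear examples of \cite{Ci}. A {\bf labelling} $\alpha$ assigns non-zero real numbers to the edges, equal on opposite sides of each quadrilateral, so that $\alpha_j=\alpha_j(m^j)$. Given a regular circular net, a labelling and $c\in\R$, we attach to each corner the symmetric matrix $G=(G_{jk})_{j,k=0}^n$ with entries
\be \label{gram}
G_{00}=c \ , \quad G_{0j}=1 \ , \quad G_{jj}=\frac{\alpha_j}{|d_j|^2} \ , \quad
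G_{jk}=\frac12(G_{jj}+G_{kk}-\ell_{jk}) \ ,
\ee
where $j\neq k$ run from $1$ to $n$. We call these data {\bf non-degenerate} if, at every corner and for each $j\geq1$, the matrix obtained by deleting the $j$-th row and column is invertible. If, in addition, $\det G=0$, then the kernel of $G$ is spanned by a single vector $(\gamma_0,\ldots,\gamma_n)$, and $\gamma_1,\ldots,\gamma_n\neq0$.

\begin{prop} \label{main}
Let $f:\Lambda\to V$, $f(0)=0$, be a regular circular net, and let $(f,\alpha,c)$ be non-degenerate. Then $f$ is given by \rf{lin}, \rf{sym}, with $\dim W=n$, $\p^2=c$ and $A_j^2/B_j^2=\alpha_j$, if and only if
\begin{itemize}
\item[{\rm (a)}] $\det G=0$ at one corner (and then at all corners) of each elementary $n$-cube,
\item[{\rm (b)}] whenever four corners at one vertex differ only in their edges of two directions $j,k$, the product of the four numbers $\gamma_j\gamma_k$ is positive.
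\end{itemize}
The signature of $W$ is that of the non-zero part of $G$, and $F$ is unique up to an isometry of $W$ fixing $\p$.
\end{prop}

\begin{Proof}
{\it Necessity.} By Propositions \ref{gauge} and \ref{quad}, $G$ is the Gram matrix of the $n+1$ vectors $\p,w_1,\ldots,w_n\in W$. This gives (a). By non-degeneracy, $\p$ and any $n-1$ of the $w_j$ form a basis, and $\gamma_0\p+\sum\gamma_jw_j=0$.

Four corners as in (b) share the hyperplane $Z\subset W$ spanned by $\p$ and the $w_i$ with $i\neq j,k$. Let $\zeta$ be a linear form with kernel $Z$, and let $w_j^\pm$, $w_k^\pm$ belong to the remaining four edges. The four ratios $\gamma_j/\gamma_k$ are equal to $-\zeta(w_k^\pm)/\zeta(w_j^\pm)$. Their product is a non-zero square.

{\it Sufficiency, one cube.} Take a corner of a cube $C$ with $\det G=0$. The space $W_C=\R^{n+1}/\ker G$, with the form $G$, is non-degenerate of dimension $n$. It contains vectors $\p,w_1,\ldots,w_n$ with the Gram matrix $G$.

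The cube $f(C)$ has planar faces, so it spans an affine $n$-space. Its $2n$ facets lie in hyperplanes, and by regularity the $n$ hyperplanes at each vertex meet transversally. Translating the $n$ hyperplanes opposite to our corner, we obtain a cube with parallel edges in which the $n$ edges of the corner are arbitrary multiples of the $d_j$. We apply this to each component of the $w_j$. The result is a map $F$ on $C$ with edges of the form $d\,w$, and $P(w)=1$ on all edges by \rf{prop}.

By Proposition~\ref{quad}, $\omega=0$ on the quadrilaterals through the chosen vertex. Note that
\[
\omega=[F,F_1]+[F_1,F_{12}]+[F_{12},F_2]+[F_2,F] \ ,
\]
so the sum of $\omega$ over the oriented boundary of any 3-cube is zero. Suppose that $\omega$ vanishes on the three faces of a 3-cube at some vertex. On the other three faces its values are multiples of three bivectors which are independent, by regularity at the opposite vertex. Hence they vanish too.

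It follows that if $\omega$ vanishes on all quadrilaterals of $C$ through one vertex, then the same holds at every neighbouring vertex. Thus $\omega=0$ throughout $C$. By Proposition~\ref{quad}, the Gram matrix of $\p,w_1,\ldots,w_n$ equals $G$ at every corner of $C$.

{\it Sufficiency, gluing.} Let $C,C'$ share a facet. At a vertex of this facet, $\p$ and the vectors of the $n-1$ common edges form bases of $W_C$ and $W_{C'}$ with the same Gram matrix. This defines an isometry $W_C\to W_{C'}$. By \rf{prop} it matches the vectors $w$ on the whole facet, so it does not depend on the vertex.

Let $R$ be the composition of the four isometries around an interior $(n-2)$-face, transversal to the directions $j,k$. We choose a vertex of this face and define $Z$ as above. Then $R$ fixes $Z$ pointwise. In each of the four cubes $w_j\equiv-(\gamma_k/\gamma_j)w_k$ modulo $Z$. Therefore $R$ acts on $W_C/Z$ as the product of four factors $-(\gamma_k/\gamma_j)^{\pm1}$, and $\det R>0$ by (b).

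If $z$ spans $Z^\perp$, an isometry fixing $Z$ has the form $x\mapsto x+\theta\scal{x}{z}z$ with $\theta(2+\theta z^2)=0$. It is either the identity or a reflection. Hence $R=1$.

The cubes of $\Lambda$ again form a box, whose elementary squares correspond to the interior $(n-2)$-faces. So all the $W_C$ are consistently identified with one space $W$. We obtain one vector $w$ on each edge, with $d^2w^2=\alpha\neq0$. The bivectors $d\,w$ close up on each quadrilateral and satisfy \rf{mult}. Proposition~\ref{gauge} now gives the spectral problem. Uniqueness holds because the vectors at one corner determine all others, through \rf{prop} and the Gram matrices.
\end{Proof}

Condition (b) holds automatically if the signs of $\gamma_j\gamma_k$ are the same at all corners. We will see that this is so near the continuum limit. In general (b) cannot be dropped. Take $n=2$, $c=1$, $\alpha_1=3$, $\alpha_2=3/2$, and four quadrilaterals around a vertex with edges $\pm\e_1,\pm\e_2$ and cross ratios $-1,-1,-1,11/5$. Then $G_{12}=0,0,0,2$, and (a) holds, but $\gamma_1/\gamma_2=\frac12,\frac12,\frac12,-\frac12$.

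\begin{prop} \label{moeb}
For $c=0$, condition {\rm (a)} is the vanishing of the Cayley-Menger determinant of the numbers $\ell_{jk}$. Non-degeneracy and the conditions {\rm (a)}, {\rm (b)} are preserved, with the same labelling, by every M\"obius transformation which takes $f$ to a regular net.
\end{prop}

\begin{Proof}
Subtract $\frac12G_{jj}$ times the zeroth row from the $j$-th row, and do the same with the columns. Since $G_{00}=0$, this replaces $G_{jj}$ by $0$ and $G_{jk}$ by $-\ell_{jk}/2$. It changes neither the minors in question nor $\gamma_1,\ldots,\gamma_n$.

A M\"obius transformation preserves the $\mu_{jk}$. On the inverted points $d_j^{-1}$ it induces a M\"obius map fixing infinity, that is, a similarity. So all $\ell_{jk}$ at a vertex are multiplied by one positive number, which affects none of the conditions.
\end{Proof}

Let us apply these results to the four families of \cite{Ci}.

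\subsubsection*{Isothermic surfaces}

Here $n=2$, $W\simeq\R^{1,1}$ and $c=0$. Non-degeneracy is automatic, and so is (b), because $\gamma_1+\gamma_2=0$. Condition (a) reads $\ell_{12}=0$, that is, $Q_{12}=\alpha_1/\alpha_2$. We recover the factorized cross ratios of \cite{BP}.

\subsubsection*{Guichard nets}

Here $n=3$, $W\simeq\R^{2,1}$ and $c=0$. The three minors are $-\ell_{12},-\ell_{13},-\ell_{23}$. Non-degeneracy together with the signature of $W$ means that all $\mu_{jk}$ are positive. At each corner we put
\[
R_{jk}=|f_i-f|\,|f_j-f_k|\,\sqrt{\mu_{jk}} \ , \qquad \{i,j,k\}=\{1,2,3\} \ .
\]

\begin{prop} \label{gui}
Let $f$ be a regular circular net with a labelling such that all $\mu_{jk}>0$. It is a discrete Guichard net with this labelling if and only if
\begin{itemize}
\item at each corner one of the numbers $R_{12},R_{13},R_{23}$ is the sum of the other two,
\item among any four corners sharing a vertex and an edge of direction $i$, an even number have $R_{jk}$ as the largest of the three.
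\end{itemize}
In particular, this is the case if at every corner
\be \label{ptol}
\begin{split}
|f_3-f|\,|f_1-f_2|\sqrt{\mu_{12}}={}&|f_2-f|\,|f_1-f_3|\sqrt{\mu_{13}}\\
&+|f_1-f|\,|f_2-f_3|\sqrt{\mu_{23}} \ .
\end{split}
\ee
\end{prop}

\begin{Proof}
We have $R_{jk}=|d_1||d_2||d_3|\sqrt{\ell_{jk}}$. By Proposition~\ref{moeb} and Heron's formula, (a) says that the $\sqrt{\ell_{jk}}$ are the distances of three collinear points. These points are the images of $w_j-w_1$ in the Euclidean line $\p^\perp/\R\p$, and $(\gamma_1,\gamma_2,\gamma_3)$ is their affine dependence. Therefore $\gamma_j\gamma_k>0$ exactly when $j$ and $k$ are the two outer points.
\end{Proof}

Equation \rf{ptol} is Ptolemy's relation for the points $f,f_1,f_2,f_3$, weighted by the cross ratios of the three faces. For a rectangular lattice with the labels $(1,1,-1)$ it reduces to $|d_1|^2+|d_2|^2=|d_3|^2$.

\subsubsection*{Orthogonal nets with $H_1^2+\ldots+H_n^2=1$}

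Here $W\simeq\R^n$ and $c=1$. The vectors $w_j-\p$ lie in $\p^\perp$. Condition (a), together with the signature, says that the matrix $(G_{jk}-1)_{j,k=1}^n$ is positive semi-definite and singular. Geometrically, consider the simplex with the lateral edges $\sqrt{\alpha_j}/|d_j|$ and the base edges $\sqrt{\ell_{jk}}$. If it is not flat, the condition is that its height equals $1$.

\subsubsection*{Lobachevsky spaces}

Let $V_1$ be spanned by $\e_1,\ldots,\e_n$ and $V_2$ by $\e_{n+1},\ldots,\e_q$. From now on the index $i$ runs from $n+1$ to $q$. In this example $q=2n-1$, $W=\R\e_0$, $\e_0^2=1$ and $\p=\e_0$. The spectral problem of \cite{Ci} is
\be \label{lobU}
T_j\Psi=\e_j\Big(\frac{\lambda-\lambda^{-1}}2A_j+\frac{\lambda+\lambda^{-1}}2B_j''+B_j'\Big)\Psi \ , \qquad \Psi|_{m=0}=1 \ ,
\ee
where $B_j'\in V_1$, $B_j''\in V_2$ and $B_j=B_j'+B_j''$. The Sym-Tafel formula is evaluated at $\lambda=1$.

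A regular circular net carries a normal frame $\nu_i$, defined by $\nu_i(0)=\e_i$ and the reflections $T_j\nu_i=-(D_jf)\,\nu_i\,(D_jf)^{-1}$. The transport does not depend on the path because the cross ratios are real. Other initial frames correspond to isometric copies of $f$.

\begin{prop} \label{lob}
A regular circular net $f$, $f(0)=0$, is generated by \rf{lobU} if and only if on every elementary quadrilateral
\be \label{gauss}
\sum_i\mathcal A(\nu_i)=-4\,\mathcal A(f) \ .
\ee
\end{prop}

Thus every face has the discrete sectional curvature $-4$. For $n=2$ this is the Gauss curvature of \cite{BPW}, and the analogous statement for a $2\times2$ Lax pair is in \cite{HS}.

\begin{Proof}
Let $\tilde W$ be Euclidean with an orthonormal basis $\e_0,\kk_{n+1},\ldots,\kk_q$. We put
\be \label{tilde}
\tilde A_j=A_j+\sum_i\scal{\e_i}{B_j}\kk_i \ , \qquad \tilde F=f\e_0-\frac12\sum_i(\nu_i-\e_i)\kk_i \ .
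\ee
Let $\tilde\lambda=(\lambda-\lambda^{-1})/2$, with $\lambda>0$. The linear map which fixes $V_1\oplus W$ and sends $\e_i$ to $(\e_i+\tilde\lambda\kk_i)/\sqrt{1+\tilde\lambda^2}$ is isometric, so it embeds $Cl(V\oplus W)$ in $Cl(V\oplus\tilde W)$. It takes the coefficient of \rf{lobU} to $\e_j(B_j+\tilde\lambda\tilde A_j)$. Hence \rf{lobU} is compatible if and only if this linear problem is, and both have the same $\Psi_0$.

Suppose they are compatible, and put $b_j=\Psi_0^{-1}B_j\Psi_0$. Then $D_jf=P(A_j)b_j^{-1}$. The vectors $\Psi_0^{-1}\e_i\Psi_0$ are reflected in $b_j^\perp$ under $T_j$, so they coincide with $\nu_i$, and
\be \label{dnu}
D_j\nu_i=-2\scal{\e_i}{B_j}\,b_j^{-1} \ .
\ee
Therefore $D_j\tilde F=b_j^{-1}\tilde A_j$, and $\tilde F$ is the Sym-Tafel net of the linear problem. Proposition~\ref{quad} and \rf{area} give \rf{gauss}.

Conversely, assume \rf{gauss}. The edges of $\tilde F$ have the form $d\,w$ with $P(w)=1$, and $\omega=0$. By Propositions \ref{quad} and \ref{gauge}, $\tilde F$ comes from a linear problem with some coefficients $B_j,\tilde A_j$. As before $\nu_i=\Psi_0^{-1}\e_i\Psi_0$, and \rf{dnu} holds. Comparing it with $D_j\tilde F=b_j^{-1}\tilde A_j$, we see that $\tilde A_j$ has the form \rf{tilde}.
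\end{Proof}

\subsubsection*{The continuum limit}

By a smooth orthogonal net we mean a map $f$ from a neighbourhood of $0\in\R^n$ to $V$ such that
\[
\partial_jf=H_j\tb_j \ , \qquad \partial_k\tb_j=b_{jk}\tb_k \quad (k\neq j) \ ,
\]
where $H_j\neq0$ and the $\tb_j$ are orthonormal. Suppose that circular nets of mesh $\eps$, with the labels $\alpha_j=\eta_j\eps^2$, converge to $f$ together with their first difference quotients. Then, at all corners,
\[
Q_{jk}\to-H_j^2/H_k^2 \ , \qquad G_{jj}\to\eta_jH_j^{-2} \ , \qquad G_{jk}\to0 \quad (j\neq k) \ ,
\]
and therefore
\be \label{detlim}
\det G\to\Big(c-\sum_j\eta_jH_j^2\Big)\prod_j\eta_jH_j^{-2} \ .
\ee
So (a) becomes \rf{lame}. If \rf{lame} holds, the minors have non-zero limits and $\gamma_j/\gamma_k\to\eta_jH_j^2/(\eta_kH_k^2)$. Non-degeneracy and (b) are then automatic on compact sets for small $\eps$.

The harder question is whether a given smooth net can be approximated at all. We recall the Cartan-Moore normal form \cite{Moore,TT}. An $n$-dimensional submanifold of $\R^{2n-1}$ of curvature $-4$ has, locally, principal coordinates and a parallel orthonormal normal frame $\nu_i$, with $\partial_j\nu_i=-2k_{ij}\tb_j$, such that the vectors
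\be \label{moore}
h_j=H_j\e_0+\sum_ik_{ij}\kk_i\in\tilde W
\ee
are orthonormal. In particular $\sum H_j^2=1$.

\begin{prop} \label{limit}
Let $f$ be a real analytic orthogonal net satisfying \rf{lame}. There is $\delta>0$ and, for all small $\eps>0$, a regular circular net $f^\eps$ on $\{m\in\Z^n:|\eps m^j|\leq\delta\}$ such that
\begin{itemize}
\item $f^\eps$ is non-degenerate and satisfies {\rm (a)}, {\rm (b)}, with the same $c$ and $\alpha_j=\eta_j\eps^2$,
\item $f^\eps(m)-f(\eps m)\to0$ uniformly as $\eps\to0$, and the difference quotients of every order converge uniformly to the corresponding derivatives of $f$.
\end{itemize}
If $f$ is a Lobachevsky space in the coordinates \rf{moore}, then $f^\eps$ can be chosen to satisfy \rf{gauss} as well, with $\nu_i(0)$ as the initial frame.
\end{prop}

The proof uses the Birkhoff factorization in the following form (see \cite[Ch.~8]{PS}). Consider loops on the circle $|\lambda|=2$, with absolutely convergent Fourier series and values in the complex spin group of $V\oplus W$. Let $L_+$ consist of the loops which extend holomorphically inside, and $L_-$ of those which extend outside and equal $1$ at $\infty$. Then $(M,\Psi)\mapsto M^{-1}\Psi$ maps $L_-\times L_+$ biholomorphically onto an open set of loops. This follows from Liouville's theorem and the inverse function theorem.

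Three other ingredients are borrowed. Step 1 is the standard passage to the Grassmannian system, compare \cite{BDPT}. The discretization of the vacuum in Step 2 goes back to \cite{DJM}. The description of local analytic solutions by divergent series of Gevrey class, used in Step 3, is an idea of Domrin \cite{Dom}, and the norm there is of the type used in \cite{BK}.

\begin{Proof}
{\it Step 1: the smooth spectral problem.} The equations of the net imply $\partial_jH_k=b_{jk}H_j$ and $\partial_kb_{jl}=b_{jk}b_{kl}$ for distinct indices. Differentiating \rf{lame}, we see that $h_j=H_j$ solves the linear system
\be \label{hsys}
\partial_jh_k=b_{jk}h_j \quad (k\neq j) \ , \qquad \partial_jh_j=-\eta_j\sum_{k\neq j}\eta_kb_{jk}h_k \ .
\ee
Its matrices are skew with respect to ${\rm diag}(\eta_1,\ldots,\eta_n)$. In the curvature for the directions $j,k$, the rows $l\neq j,k$ vanish by the equations for $b_{jl}$. By skewness only the entries $(j,k)$ and $(k,j)$ remain. They vanish because the curvature annihilates the solution $(H_1,\ldots,H_n)$ and $H_j,H_k\neq0$. So \rf{hsys} is compatible.

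Let $W$ have an orthogonal basis $\e_{q+j}$ with $\e_{q+j}^2=\eta_j$, and put $P(\e_{q+j})=H_j(0)$, so that $\p^2=c$. The solution $h_j\in W$ of \rf{hsys} with $h_j(0)=\e_{q+j}$ is an orthonormal frame, and $P(h_j)=H_j$. The equations $\partial_jF=\tb_jh_j$, $F(0)=0$, are compatible. In the Lobachevsky case we take $W=\tilde W$, the frame \rf{moore} and $\e_{q+j}=h_j(0)$.

The normal bundle of $f$ is flat by the Ricci equation, since the second fundamental form is diagonal. Let $\nu_i$ be a parallel orthonormal normal frame. After an isometry of $V$ we have $f(0)=0$, $\tb_j(0)=\e_j$ and $\nu_i(0)=\e_i$, and then $f=P(F)$. Let $\Psi_0$ be the spin lift of the frame:
\[
\Psi_0(0)=1 \ , \quad \tb_j=\Psi_0^{-1}\e_j\Psi_0 \ , \quad \nu_i=\Psi_0^{-1}\e_i\Psi_0 \ , \quad h_j=\Psi_0^{-1}\e_{q+j}\Psi_0 \ .
\]
We put
\[
a_j=\e_j\e_{q+j} \ , \quad u_j=(\partial_j\Psi_0)\Psi_0^{-1} \ , \quad
a=\sum_j ja_j \ , \quad u=\sum_j ju_j \ , \quad \partial=\sum_j j\partial_j \ .
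\]
The $a_j$ commute, $a_j^2=-\eta_j$, and $\partial_jF=\Psi_0^{-1}a_j\Psi_0$. On vectors, $\ad a$ has the kernel $V_2$ and the simple eigenvalues $\pm2j\sqrt{-\eta_j}$. Hence the space of bivectors is the direct sum of $\mathfrak c=\ker\ad a$, spanned by the $a_j$ and $V_2\wedge V_2$, and of $\mathfrak m={\rm im}\,\ad a$, spanned by the other basis bivectors. Each $\ad a_j$ annihilates $\mathfrak c$ and preserves $\mathfrak m$.

We have $u_j\in\mathfrak m$, because $u_j\in V\wedge V+W\wedge W$ and the $\nu_i$ are parallel. Define $S\in\mathfrak m$ by $u=[S,a]$. The symmetry of $\partial_k\partial_jF$ gives $[a_j,u_k]=[a_k,u_j]$. Hence $[a,u_k]=[a_k,u]=[a,[S,a_k]]$, and $u_k=[S,a_k]$. The compatibility conditions for $\Psi_0$ now imply
\be \label{ck}
[\partial_jS,a]=[\partial S,a_j]+\big[[S,a_j],[S,a]\big] \ .
\ee
This expresses $\partial_jS$ through $S$ and $\partial S$. By induction, each jet at $0$ of an $\mathfrak m$-valued solution of \rf{ck} is determined by the jet of the same order of its restriction to the line $x=s(1,2,\ldots,n)$.

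\smallskip
{\it Step 2: discrete nets from loops.} Let $\sigma$ be the automorphism of the Clifford algebra equal to $1$ on $V$ and to $-1$ on $W$. We call $g\in L_-$ admissible if it has real Fourier coefficients and $\sigma g(\lambda)=g(-\lambda)$. For $x\in\C^n$ and $|\eps|<1/4$ we put
\[
E=\exp\Big(\sum_jx^ja_j\int_0^\lambda\frac{d\lambda'}{1+\eta_j\eps^2\lambda'^2}\Big) \ .
\]
This loop is holomorphic in $(x,\eps)$. For $\eps=0$ we have $\partial_jE=\lambda a_jE$. For $\eps>0$, with $T_j$ the shift of $x^j$ by $\eps$, we have
\[
\varrho_jT_jE=(1+\eps\lambda a_j)E \ , \qquad \varrho_j=\sqrt{1+\eta_j\eps^2\lambda^2} \ .
\]
For an admissible $g$ consider the factorization
\be \label{birk}
Eg^{-1}=M^{-1}\Psi \ , \qquad M\in L_- \ , \quad \Psi\in L_+ \ .
\ee
It exists on an open set of $(x,\eps)$ which contains $x=0$, where $M=g$ and $\Psi=1$. We define $\Psi_0$, $\Phi=\Psi_0^{-1}\Psi$ and $F_g^\eps=\Phi,_\lambda|_{\lambda=0}$ as before. By uniqueness in \rf{birk}, $\sigma F_g^\eps=-F_g^\eps$, and $F_g^\eps$ is real for real $x,\eps$. So it takes values in $V\wedge W$ there.

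Let $\eps>0$. By Liouville's theorem, $\varrho_j(T_j\Psi)\Psi^{-1}=(T_jM)(1+\eps\lambda a_j)M^{-1}$ is linear in $\lambda$. Therefore
\[
\varrho_jT_j\Phi=(1+\lambda X_j)\Phi \ , \qquad X_j=D_jF_g^\eps \ ,
\]
and \rf{mult} holds. From $\beta(\Phi)\Phi=1$ we get $X_j^2=-\eta_j\eps^2$. In particular $X_j\wedge X_j=0$, so the tensor $X_j\in V\wedge W$ has rank one: $X_j=v_jw_j$, with $v_j^2w_j^2=\eta_j\eps^2$. By Proposition~\ref{gauge}, on any box where \rf{birk} exists, $m\mapsto F_g^\eps(\eps m)$ comes from \rf{lin} with the labels $\eta_j\eps^2$.

Let $\eps=0$, and write $M=1+\sum_{k\geq1}M_kz^k$ with $z=1/\lambda$. The same argument gives
\be \label{rec}
\partial_j\Psi=(\lambda a_j+[M_1,a_j])\Psi \ , \qquad
\partial_jM_k=[a_j,M_{k+1}]+[M_1,a_j]M_k \ .
\ee
Hence the $\mathfrak m$-component $S_g$ of the bivector $M_1$ solves \rf{ck}, and $\partial_jF_g^0=\Psi_0^{-1}a_j\Psi_0$.

\smallskip
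{\it Step 3: a formal loop for the given net.} We return to $f$ and restrict $u$ to the line $x=s(1,\ldots,n)$. Fix a submultiplicative norm $|\cdot|$ on the Clifford algebra, and $\rho>0$ smaller than the radius of convergence of $u(s)$. For formal series $Y=\sum Y_{lk}s^lz^k$ and $\tau>0$ we put
\[
\|Y\|=\sum_{l,k\geq0}|Y_{lk}|\,\rho^l\tau^k\,\frac{l!}{(l+k)!} \ .
\]
The series of finite norm form a Banach algebra, because $\binom{l+l'}{l}\leq\binom{l+l'+k+k'}{l+k}$. The operator $z\partial_s$ has norm at most $\tau/\rho$, and $\|zu\|=O(\tau)$. Write
\[
e^{-Y}(a+zu-z\partial_s)\,e^Y=a+[a,Y]+\mathcal R(Y) \ .
\]
Then $\mathcal R(0)=zu$, and for small $Y$ the Lipschitz constant of $\mathcal R$ is $O(\tau+\|Y\|)$. So, for small $\tau$, the map $Y\mapsto-(\ad a)^{-1}\mathcal R(Y)_{\mathfrak m}$ is a contraction of a small ball. We take this ball in the space of real $\mathfrak m$-valued series which are divisible by $z$ and satisfy $\sigma Y(s,z)=Y(s,-z)$.

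For the fixed point $Y$, the above expression equals $a+zJ$ with a $\mathfrak c$-valued series $J$. The term of order $z^0$ in $J$ is $[a,\partial_zY|_{z=0}]+u\in\mathfrak m\cap\mathfrak c$, so it is zero. Let $K$ be the formal solution of $\partial_sK=JK$, $K|_{s=0}=1$. It commutes with $a$. Then $\hat M=e^YK=1+\sum\hat M_kz^k$ satisfies
\be \label{formal}
z\partial_s\hat M=(a+zu)\hat M-\hat Ma \ .
\ee
In other words, $u=[\hat M_1,a]$, and the $\hat M_k$ obey the recursion \rf{rec} along the line. The series $\hat g=\hat M|_{s=0}=e^{Y(0,z)}$ has finite norm, but it may diverge for every $z\neq0$.

We put $g_*=1$, except in the Lobachevsky case, where
\[
g_*=\exp\Big(\frac12\arctan z\,\sum_i\e_i\kk_i\Big) \ .
\]
After decreasing $\tau$, the series $\Upsilon=\log(g_*^{-1}\hat g)$ has finite norm. Its coefficients are bivectors by the Baker-Campbell-Hausdorff formula. Let $\Upsilon_N$ be its truncation at the order $z^N$, and $g_N=g_*\exp\Upsilon_N$. These loops are admissible, and $g_N\equiv\hat g$ modulo $z^{N+1}$. Since $\|g_N\|\leq\|g_*\|e^{\|\Upsilon\|}$, there is a constant $C$, independent of $N$, such that the coefficient of $z^k$ in $g_N$ is bounded by $k!\,C^k$ for all $k\geq1$.

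\smallskip
{\it Step 4: a domain independent of $N$.} Take $g=g_N$ and $\eps=0$, and restrict \rf{rec} to a complex line $x=s\xi$ with $\max|\xi^j|\leq1$. Let $\kappa=2\sum|a_j|$ and
\[
\phi(s)=\frac{C}{1-3\kappa Cs} \ , \qquad \phi'=3\kappa\phi^2 \ .
\]
We claim that the Taylor series of each $M_k(s\xi)$ is majorized by $k!\,\phi^k$. This holds at order zero. If it holds up to some order, then up to that order $\partial_sM_k$ is majorized by $\kappa(k+2)\,k!\,\phi^{k+1}$. Since $k+2\leq3k$, this is majorized by $(k!\,\phi^k)'$, and the claim follows by induction.

Thus the functions $S_N:=S_{g_N}$ extend holomorphically, with a common bound, to the polydisc $\Pi=\{\max|x^j|<1/(6\kappa C)\}$. We shrink $\Pi$ so that $S$ is also holomorphic there.

By the recursion in \rf{rec}, the $l$-th derivative of $M_1$ at $0$ along a line depends only on $M_1(0),\ldots,M_{l+1}(0)$. The same recursion holds for $\hat M$. Hence $S_N$ and $S$ have the same $(N-1)$-jet along the line of Step 1, and so the same $(N-1)$-jet at $0$. By Montel's theorem $S_N\to S$ locally uniformly on $\Pi$.

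The system $\partial_j\Psi=(\lambda a_j+[S_N,a_j])\Psi$ is compatible on all of $\Pi$, by analytic continuation. It extends $\Psi$ to $\Pi$ as an entire function of $\lambda$. The Fourier coefficients of $M=\Psi g_NE^{-1}$ are holomorphic on $\Pi$. Near $x=0$ those of positive degree vanish and the constant one equals $1$, so this holds everywhere. Therefore the factorization \rf{birk} exists for $\eps=0$ and all $x\in\Pi$. Moreover, $F^0_{g_N}\to F$ locally uniformly on $\Pi$, by the continuous dependence of $\Psi_0$ on $S_N$.

Fix a closed polydisc $\Pi'\subset\Pi$ centred at $0$. By openness and compactness there is $\eps_N>0$ such that, for $0<\eps\leq\eps_N$, the factorization exists on $\Pi'$ and $|F^\eps_{g_N}-F^0_{g_N}|\leq1/N$ there. We choose $N(\eps)\to\infty$ so slowly that $\eps\leq\eps_{N(\eps)}$, and put
\[
f^\eps(m)=P\big(F^\eps_{g_{N(\eps)}}(\eps m)\big) \ .
\]
The holomorphic functions $F^\eps_{g_{N(\eps)}}$ converge to $F$ uniformly on $\Pi'$. By Cauchy's estimates, all their derivatives and difference quotients converge on a smaller real cube. In particular, $f^\eps$ is regular for small $\eps$. It is circular by Step 2, non-degenerate by the computation leading to \rf{detlim}, and it satisfies (a), (b) by Proposition~\ref{main}.

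\smallskip
{\it Step 5: the Lobachevsky case.} For the smooth net $[\partial_jF,\kk_i]=2k_{ij}\tb_j=-\partial_j\nu_i$. This implies that $\chi_i=\e_i-z\Psi_0\kk_i\Psi_0^{-1}$ satisfies $z\partial_s\chi_i=[a+zu,\chi_i]$. By \rf{formal}, the vector-valued series $\hat\chi_i=\hat M^{-1}\chi_i\hat M$ satisfies $z\partial_s\hat\chi_i=[a,\hat\chi_i]$. Since $\ad a$ is invertible on $V_2^\perp$, the $V_2^\perp$-component of $\hat\chi_i$ vanishes order by order in $z$. At $s=0$ we find that $\hat g^{-1}(\e_i-z\kk_i)\hat g$ has coefficients in $V_2$.

On the other hand, $g_*\e_ig_*^{-1}=(\e_i-z\kk_i)/\sqrt{1+z^2}$. So conjugation by $e^{-\Upsilon}=\hat g^{-1}g_*$ preserves $V_2[[z]]$. The same is then true of $\ad\Upsilon$ and of $\ad\Upsilon_N$. Hence $\psi_i=g_N^{-1}(\e_i-z\kk_i)g_N$ takes values in the complexification of $V_2$, and it commutes with $E$.

Now let $\Psi$, $\Psi_0$, $\Phi$ refer to \rf{birk} with $g=g_N$ and $\eps>0$. Then
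\[
\Psi(\lambda\e_i-\kk_i)\Psi^{-1}=\lambda M\psi_iM^{-1} \ .
\]
By Liouville's theorem, both sides equal $\lambda\e_i$ plus a term independent of $\lambda$. Therefore
\[
\Phi(\lambda\e_i-\kk_i)\Phi^{-1}=\lambda\nu_i^\eps-\kk_i \ , \qquad \nu_i^\eps:=\Psi_0^{-1}\e_i\Psi_0 \ .
\]
The term linear in $\lambda$ gives $\nu_i^\eps=\e_i-[F^\eps_{g_N},\kk_i]\in V$, so $F^\eps_{g_N}$ has the form \rf{tilde}. Applying $T_j$, we get
\[
(1+\lambda X_j)(\lambda\nu_i^\eps-\kk_i)=(\lambda T_j\nu_i^\eps-\kk_i)(1+\lambda X_j) \ .
\]
The $\lambda^2$ term reads $T_j\nu_i^\eps=X_j\nu_i^\eps X_j^{-1}$, which is the reflection along the edge. Thus $\nu_i^\eps$ is the normal frame of $f^\eps$, and \rf{gauss} follows from $\omega=0$ and \rf{area}.
\end{Proof}

Some questions remain. Proposition~\ref{limit} is local, assumes analyticity, and gives no rate of convergence; for isothermic surfaces in $\R^3$ the rate $O(\eps)$ is known \cite{BM}. Proposition~\ref{main} assumes $\dim W=n$ and a Euclidean $V$. For $\dim W>n$ we have only the description \rf{area} by parallel nets, and it would be interesting to find a criterion involving the net alone.

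\end{document}
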